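\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\glnq}{\mathrm{GL}_n(\mathbb{F}_q)}
\newcommand{\Mnq}{\mathcal{M}_{n,q}}
\numberwithin{equation}{section}

\title{Independence of high traces of random matrices over finite fields and a hierarchy of ranges for character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be a uniformly random element of $\glnq$, where $\FF_q$ is a fixed field of characteristic $p$. We prove that any fixed number of traces $\Tr(g^{k_1}),\ldots,\Tr(g^{k_t})$, with distinct exponents prime to $p$, are asymptotically independent and uniform when $\log k_i\le n^2/(\log n)^{2+\varepsilon}$. The same holds in the finite unitary, symplectic and special orthogonal groups, and the power $n^2$ is best possible. Earlier results required $\log k_i=o(n)$ in $\glnq$ and $k_i=O(n)$ in the other groups.

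For linear combinations of arbitrarily many traces in $\glnq$ we find the exact range in terms of the base-$p$ digit sums of the exponents. If the exponents are at most $K$ and their digit sums are at most $w$, equidistribution holds for $\log K=o(n^{w/(w-1)})$, and it can fail for $\log K\le cn^{w/(w-1)}$ however small $c$ is. The ranges $o(n^2)$ and $o(n)$ of Gorodetsky and Kovaleva are the two ends of this hierarchy. Both results come from new families of Dirichlet characters of $\FF_q[T]$ whose sums cancel far beyond the range given by the Riemann hypothesis.
\end{abstract}

\section{Introduction}

Throughout, $q=p^{\mu}$ is a fixed power of a prime $p$, and implied constants may depend on $q$. For a random variable $X$ with values in a finite set, $\dist(X)$ is the total variation distance between the law of $X$ and the uniform law.

Gorodetsky and Rodgers \cite{GR} proved that the traces $\Tr(g^k)$, $p\nmid k$, of a random element of a finite classical group are asymptotically independent and uniform for exponents up to a small multiple of the dimension. For $g\in\glnq$, Gorodetsky and Kovaleva \cite{GK} reached much larger exponents. They showed that a single trace equidistributes when $\log k=o(n^2)$, and that a nontrivial linear combination of traces with exponents up to $K$ equidistributes when $\log K=o(n)$. Both ranges are sharp. Between them, it was not known whether even two traces are independent, or what determines the range of a given linear combination. We prove three theorems on these questions.

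\begin{thm}\label{thm:joint}
Fix $t\ge1$ and $\varepsilon>0$. Let $G_n$ be one of $\glnq$, $\mathrm U(n,q)$, $\mathrm{Sp}_{2n}(\FF_q)$ or, for odd $q$, one of $\mathrm{SO}_{2n+1}(\FF_q)$, $\mathrm{SO}^{\pm}_{2n}(\FF_q)$. Let $g$ be uniform in $G_n$. Let $k_1,\ldots,k_t$ be distinct positive integers prime to $p$, which may depend on $n$, with
\[\log k_i\le \frac{n^2}{(\log n)^{2+\varepsilon}}\qquad(1\le i\le t).\]
As $n\to\infty$, the law of $(\Tr(g^{k_1}),\ldots,\Tr(g^{k_t}))$ tends to the uniform law on $\FF_q^t$ (on $\FF_{q^2}^t$ in the unitary case). For $t=1$ it is enough that $\log k_1=o(n^2)$.
\end{thm}

The power $n^2$ cannot be increased. If $k$ is the part of $|G_n|$ prime to $p$, then $\log k\ll n^2$ and $g^k$ is always unipotent. So for $t=1$ the range is optimal in each family; the unitary case of this was asked about in \cite[\S1]{GK}. For $t\ge2$ we fall short of $o(n^2)$ by a power of $\log n$, and we do not know how to remove this loss.

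We turn to linear combinations with any number of terms. These have the form $\Tr F(g)$ with $F\in\FF_q[T]$. Call a polynomial or Laurent polynomial \emph{reduced} if it is nonzero and every exponent occurring in it is prime to $p$. This rules out the relations that come from $\Tr(g^{p})=\Tr(g)^p$. The \emph{weight} of a polynomial is the largest base-$p$ digit sum of an exponent occurring in it.

\begin{thm}\label{thm:weight}
Fix $w\ge1$. Let $F\in\FF_q[T]$ be reduced, of weight at most $w$ and degree at most $K$, where $K\ge3$. For all $n,k\ge1$ and $g$ uniform in $\glnq$,
\[\dist\big(\Tr F(g^k)\big)\ll_w\frac{(\log K)^{1-1/w}+\sqrt{\log k}}{n}.\]
In particular, for $w\ge2$, $\Tr F(g)$ equidistributes when $\log K=o(n^{w/(w-1)})$.
\end{thm}

The case $w=1$ is the single-trace theorem of \cite{GK}. As $w$ increases from $2$, the ranges $n^2,n^{3/2},n^{4/3},\ldots$ decrease towards the range $n$ for unrestricted combinations. Every one of them is exact.

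\begin{thm}\label{thm:sharp}
Fix $w\ge2$ and $c>0$. There is $\delta>0$ such that, for all large $n$, some reduced $F\in\FF_q[T]$ of weight $w$ with $\log\deg F\le cn^{w/(w-1)}$ satisfies $\dist(\Tr F(g))\ge\delta$ for $g$ uniform in $\glnq$.
\end{thm}

\subsection{Comparison with random matrix theory}

For a Haar unitary matrix $U$, the asymptotic independence of $\Tr(U),\ldots,\Tr(U^k)$ is due to Diaconis and Shahshahani \cite{DS}, and Johansson and Lambert \cite{JL} proved it in total variation with $k$ growing. Rains \cite{Rains} described the eigenvalues of one high power of $U$. Theorem \ref{thm:joint} is a finite field form of the Diaconis--Shahshahani theorem that covers nearly all scales below the order of the group. Pirani \cite{Pirani} has transferred results of \cite{GR,GK} to compact $p$-adic groups, again with exponents $O(n)$ for joint distributions.

\subsection{Power sums of roots}

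Let $\lambda_1,\ldots,\lambda_n$ be the roots of a uniformly random element of $\Mnq$, the set of monic polynomials of degree $n$ over $\FF_q$. Theorems \ref{thm:joint} and \ref{thm:weight} remain true when each trace $\Tr(g^j)$ is replaced by the power sum $\sum_i\lambda_i^j$. This extends \cite[Thm.~1.4]{GK}; see Remark \ref{rem:monic}.

\subsection{Character sums of high conductor}

Let $\psi_d(x)=\exp(2\pi i\,\Tr_{\FF_{q^d}/\FF_p}(x)/p)$ and $\psi=\psi_1$. To a Laurent polynomial $F$ over $\FF_q$ we attach the completely multiplicative function on monic polynomials
\[\chi_F(f)=\psi\Big(\sum_{f(\lambda)=0}F(1/\lambda)\Big)\quad\text{if }T\nmid f,\qquad \chi_F(f)=0\quad\text{if }T\mid f,\]
where roots are counted with multiplicity. If $F$ is a reduced polynomial of degree $K$, then $\chi_F$ is a primitive Dirichlet character modulo $T^{K+1}$ \cite[Lem.~2.1]{GK}. Its behaviour on primes of degree $d$ is measured by
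\[\beta_d(F)=\frac1{q^d-1}\sum_{x\in\FF_{q^d}^\times}\psi_d(F(x))=\frac1{q^d-1}\sum_{f\in\mathcal M_{d,q}}\Lambda(f)\chi_F(f),\]
where $\Lambda$ is the von Mangoldt function. Thus
\begin{equation}\label{eq:L}
L(u,\chi_F)=\sum_f\chi_F(f)u^{\deg f}=\exp\Big(\sum_{d\ge1}(q^d-1)\beta_d(F)\frac{u^d}d\Big).
\end{equation}

Weil's Riemann hypothesis shows that $\beta_d(F)$ is small once $d$ exceeds $2\log_qK$. By the argument of Montgomery and Vaughan \cite{MV}, carried over to $\FF_q[T]$ by Bhowmick and L\^e \cite{BL}, this gives cancellation in $\sum_{f\in\Mnq}\chi_F(f)$ for $\log K=o(n)$. Gorodetsky and Kovaleva went past this range for monomials $F$, and remarked that they knew no other explicit family for which this could be done. The next two theorems give such families.

\begin{thm}\label{thm:sparsechar}
Fix $t\ge1$ and $\varepsilon>0$. There is $c>0$ such that the following holds for large $n$. If $F$ is a reduced Laurent polynomial with at most $t$ terms, whose exponents $k_i$ satisfy $\log|k_i|\le n^2/(\log n)^{2+\varepsilon}$, then
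\begin{equation}\label{eq:sparse}
\sum_{d\le n}\frac{1-|\beta_d(F)|}d\ge c\log\log n .
\end{equation}
Consequently $q^{-n}\sum_{f\in\Mnq}\chi_F(f)\ll(\log n)^{-c}$.
\end{thm}

\begin{thm}\label{thm:weightchar}
Let $w,F,K,k$ be as in Theorem \ref{thm:weight}. Put $F_k(T)=F(T^k)$ and $D=(\log K)^{1-1/w}+\sqrt{\log k}$. Then
\begin{equation}\label{eq:weight}
\sum_{d>D}\frac{|\beta_d(F_k)|}d\ll_w1 .
\end{equation}
Consequently $q^{-n}\sum_{f\in\Mnq}\chi_{F_k}(f)\ll_w D/n$ and $D^{-1}\ll_w|L(1/q,\chi_{F_k})|\ll_wD$.
\end{thm}

The Riemann hypothesis gives these bounds with $\log(Kk)$ in place of $D$. For example, the last estimate improves the Littlewood-type bound at the edge of the critical strip by a power.

In a single field, estimates beyond Weil's range are known for special polynomials. Bourgain \cite{Bourgain} treated sparse polynomials over prime fields, and Kaufman and Lovett \cite{KL} treated polynomials of low degree plus a few monomials of low weight. In our problem $F$ is given and $d$ varies. The exponents are far larger than $q^d$, so after reduction modulo $q^d-1$ the terms of $F$ can collide and cancel. The main task is to show that this happens for few $d$.

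\subsection{Structure of the paper}

Section \ref{sec:reductions} models the eigenvalues of $g$ by a random point of a random maximal torus. This reduces Theorems \ref{thm:joint} and \ref{thm:weight} to \eqref{eq:sparse} and \eqref{eq:weight}, and it proves Theorem \ref{thm:sharp}.

Section \ref{sec:sparse} proves \eqref{eq:sparse}. Apart from large common factors of $k_i$ and $q^d-1$, the only obstruction in degree $d$ is a congruence $k_1\equiv p^\nu k_j \pmod{q^d-1}$, where $\nu$ may depend on $d$. Proposition \ref{prop:support} shows that such congruences are rare. Its proof uses an auxiliary polynomial vanishing at torsion points.

Section \ref{sec:weight} proves \eqref{eq:weight}. Weyl differencing attaches to $F$ a Laurent polynomial in $w-1$ variables, independent of $d$, whose values at $d$th roots of unity control $\beta_d(F)$. We restrict it to monomial curves of small degree on which it stays nonzero. Lemma \ref{lem:isolation} provides these curves and is the source of the exponent $w/(w-1)$.

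\section{Reductions}\label{sec:reductions}

\subsection{Random tori}

Let $\mathbf G$ be a connected reductive group over $\FF_q$ with Weyl group $W$, and let $G=\mathbf G(\FF_q)$. For $\pi\in W$ let $\mathcal T_\pi$ be the group of rational points of a rational maximal torus of type $\pi$. The following identity is a known consequence of two theorems of Steinberg (compare \cite{Lehrer}). The facts used in its proof are in \cite[\S\S3.3--3.5, Thm.~6.6.1]{Carter}.

\begin{lem}\label{lem:torus}
If $\varphi$ is a class function on $G$ that depends only on the semisimple part of its argument, then $\EE_{g\in G}\,\varphi(g)=\EE_{\pi\in W}\,\EE_{s\in \mathcal T_\pi}\varphi(s)$.
\end{lem}
\begin{proof}
The elements of $G$ with semisimple part $s$ correspond to the rational unipotent elements of the connected centralizer of $s$. By Steinberg's theorems, their number equals the number of rational maximal tori of that centralizer. These are exactly the rational maximal tori of $\mathbf G$ containing $s$. Hence $\sum_g\varphi(g)=\sum_{\mathbf T}\sum_{s\in\mathbf T(\FF_q)}\varphi(s)$, where $\mathbf T$ runs over rational maximal tori. If the twisted conjugacy class of $\pi$ has $N_\pi$ elements, there are $|G|N_\pi/(|W||\mathcal T_\pi|)$ tori of type $\pi$. The identity follows.
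\end{proof}

For our groups, $\mathcal T_\pi$ is a direct product over the cycles of $\pi$, so different cycles contribute independent blocks of eigenvalues.
\begin{itemize}
\item For $\glnq$, $\pi$ is uniform in $S_n$. A cycle of length $d$ contributes $x^{q^i}$ ($0\le i<d$), with $x$ uniform in $\FF_{q^d}^\times$.
\item For $\mathrm U(n,q)$, $\pi$ is uniform in $S_n$. A cycle of even length $2d$ contributes $x^{(-q)^i}$ ($0\le i<2d$), with $x$ uniform in $\FF_{q^{2d}}^\times$.
\item For $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$, $\pi$ is a uniform element of $S_n$ whose cycles carry independent uniform signs. A positive cycle of length $d$ contributes $x^{\pm q^i}$ ($0\le i<d$), with $x$ uniform in $\FF_{q^d}^\times$. For $\mathrm{SO}_{2n}^\pm$ one conditions on the product of the signs, an event of probability $1/2$.
\end{itemize}
All other blocks will be estimated trivially.

\subsection{Reduction of Theorems \ref{thm:joint} and \ref{thm:weight} to character sum estimates}

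The next bound uses the same recursion as \cite[Lem.~3.5]{GK}.

\begin{lem}\label{lem:perm}
If $0\le b_d\le1$ for all $d$, then
\[\EE_{\pi\in S_n}\prod_{\text{cycles }\mathfrak c\text{ of }\pi}b_{|\mathfrak c|}=[u^n]\exp\Big(\sum_{d\le n}\frac{b_du^d}d\Big)\le\frac1n\exp\Big(\sum_{d\le n}\frac{b_d}d\Big)\ll\exp\Big(-\sum_{d\le n}\frac{1-b_d}d\Big).\]
\end{lem}
\begin{proof}
The equality is the cycle index formula. Write the exponential as $\sum_jA_ju^j$. Differentiation gives $nA_n=\sum_{d\le n}b_dA_{n-d}\le\sum_jA_j=\exp(\sum_{d\le n}b_d/d)$.
\end{proof}

Lemmas \ref{lem:torus} and \ref{lem:perm}, together with \eqref{eq:L}, give
\begin{equation}\label{eq:GL}
\max\Big\{\big|\EE_{g\in\glnq}\psi(\Tr F(g))\big|,\ q^{-n}\Big|\sum_{f\in\Mnq}\chi_F(f)\Big|\Big\}\le\frac1n\exp\Big(\sum_{d\le n}\frac{|\beta_d(F)|}d\Big)
\end{equation}
for every Laurent polynomial $F$. So the second assertion of Theorem \ref{thm:sparsechar} follows from \eqref{eq:sparse}.

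Similarly, \eqref{eq:weight} gives $\sum_{d\ge1}|\beta_d(F_k)|/d\le\log D+O_w(1)$. By \eqref{eq:GL} and \eqref{eq:L}, this implies the rest of Theorem \ref{thm:weightchar}. Applying it to $aF$ for each $a\in\FF_q^\times$, and using \eqref{eq:GL} and Fourier inversion on $\FF_q$, we obtain Theorem \ref{thm:weight}.

For Theorem \ref{thm:joint}, Fourier inversion reduces us to showing that $\EE\,\psi(\Tr F(g))\to0$ for every nonzero $F=\sum_ia_iT^{k_i}$. In the unitary case the $a_i$ lie in $\FF_{q^2}$, and $\psi$ and $\beta_d$ are formed over that field. Define
\[F^*(T)=\begin{cases}F(T)&\text{for }\glnq,\\ \sum_i(a_iT^{k_i}+a_i^qT^{-k_i})&\text{for }\mathrm U(n,q),\\ F(T)+F(1/T)&\text{otherwise.}\end{cases}\]
This is a reduced Laurent polynomial with at most $2t$ terms. Each block listed above contributes the factor $\beta_d(F^*)$ to the average over $\mathcal T_\pi$. In the unitary case this uses $\psi_d(ax^{-qk})=\psi_d(a^qx^{-k})$ for $a\in\FF_{q^2}$.

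Apply Lemma \ref{lem:perm} with $b_d=|\beta_d(F^*)|$ in the linear case, with $b_{2d}=|\beta_d(F^*)|$ and $b_{2d-1}=1$ in the unitary case, and with $b_d=(1+|\beta_d(F^*)|)/2$ otherwise. In all cases
\begin{equation}\label{eq:classical}
\EE_{g\in G_n}\psi(\Tr F(g))\ll\exp\Big(-\frac12\sum_{d\le n/2}\frac{1-|\beta_d(F^*)|}d\Big).
\end{equation}
Theorem \ref{thm:joint} now follows from \eqref{eq:sparse} with $\lfloor n/2\rfloor$, $2t$, $\varepsilon/2$ in place of $n$, $t$, $\varepsilon$. Its last sentence follows from \eqref{eq:classical} and Remark \ref{rem:single} below.

\begin{remark}\label{rem:monic}
Let $F$ be a polynomial with $F(0)=0$. The generating series of $f\mapsto\psi(\sum_{f(\lambda)=0}F(\lambda))$ over all monic $f$ is $L(u,\chi_F)/(1-u)$. Hence the mean of this function on $\Mnq$ obeys \eqref{eq:GL} up to a constant factor. This proves the claims about power sums.
\end{remark}

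\subsection{Proof of Theorem \ref{thm:sharp}}

Let $0<\alpha\le1$ and $M=\lceil2w(\alpha n)^{w/(w-1)}\rceil$. Let $V$ be the $\FF_q$-span of the monomials $T^e$ with
\[e=1+q^{i_1}+\dots+q^{i_{w-1}},\qquad 1\le i_1<\dots<i_{w-1}\le M.\]
Every nonzero $F\in V$ is reduced, has weight $w$, and has degree less than $q^{M+1}$. Choose $\alpha$ so small that $(M+1)\log q\le cn^{w/(w-1)}$ for large $n$. For such $n$ we have $\dim V=\binom M{w-1}\ge2(\alpha n)^w$.

The function $x\mapsto x^e$ on $\FF_{q^d}$ depends only on $i_1,\ldots,i_{w-1}$ modulo $d$. So vanishing on $\FF_{q^d}$ imposes at most $d^{w-1}$ linear conditions on $F\in V$. The subspace $V_0$ of polynomials vanishing on $\FF_{q^d}$ for every $d\le\alpha n$ therefore has dimension at least $(\alpha n)^w$. By orthogonality and Lemma \ref{lem:torus},
\[\EE_{F\in V_0}\EE_g\,\psi(\Tr F(g))=\PP\big(\Tr F(g)=0\text{ for all }F\in V_0\big)\ge\PP_{\pi\in S_n}(\text{all cycles of $\pi$ have length}\le\alpha n).\]
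The last probability tends to $\rho(1/\alpha)>0$, where $\rho$ is Dickman's function \cite{ABT}. The term $F=0$ contributes $1/|V_0|=o(1)$. Hence some nonzero $F\in V_0$ has $|\EE\,\psi(\Tr F(g))|\ge\rho(1/\alpha)/2$, and we may take $\delta=\rho(1/\alpha)/4$. \qed

\subsection{Large common factors}

We use the following estimate \cite[Lem.~3.6]{GK}: if $y\ge\max\{1,\sqrt{\log_qk}\}$, then
\[\sum_{y\le d<2y}\log\gcd(k,q^d-1)\ll y\sqrt{\log k}.\]
So only $O_\delta(\sqrt{\log k})$ integers $d\in[y,2y)$ have $\gcd(k,q^d-1)>q^{\delta d}$. Summing over dyadic $y$ gives
\begin{equation}\label{eq:gcd}
\sum_{\substack{d>D\\ \gcd(k,q^d-1)>q^{\delta d}}}\frac1d\ll_\delta1\qquad\text{whenever }D\ge\max\{1,\sqrt{\log k}\}.
\end{equation}

\section{Proof of Theorem \ref{thm:sparsechar}}\label{sec:sparse}

\subsection{Sparse sums in one field}

We only need to bound $|\beta_d(F)|$ away from $1$. Like Bourgain \cite{Bourgain}, we work with sums and products in a product of fields, but for this weak conclusion no sum--product theorem is needed.

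\begin{lem}\label{lem:onefield}
Let $F=\sum_{i=1}^ta_iT^{k_i}$ with all $a_i\ne0$. Suppose that $N=q^d$ exceeds a suitable absolute constant and that
\begin{enumerate}
\item[(i)] $\gcd(k_i,N-1)\le N^{1/5}$ for all $i$;
\item[(ii)] $k_1\not\equiv p^\nu k_j\pmod{N-1}$ for all $j\ge2$ and $\nu\ge0$.
\end{enumerate}
Then $|\beta_d(F)|\le1-144^{-t}$.
\end{lem}
\begin{proof}
Let $H=\{(x^{k_1},\ldots,x^{k_t}):x\in\FF_N^\times\}$, a group of units of the ring $\FF_N^t$. Let $W_s$ be the set of sums of at most $s$ elements of $\pm H$. Then $W_sW_{s'}\subseteq W_{ss'}$.

By (i), the $j$th projection $H_j$ of $H$ has more than $N^{3/4}$ elements. The Gauss sum bound gives
\begin{equation}\label{eq:gauss}
\Big|\sum_{y\in H_j}\psi_d(cy)\Big|\le\sqrt N\qquad(c\ne0).
\end{equation}
By Parseval's identity, each element of $\FF_N$ is a sum of three elements of $H_j$ in at least $|H_j|^3/N-\sqrt N|H_j|>0$ ways. So $W_3$ projects onto $\FF_N$ in every coordinate.

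Fix $j\ge2$. We claim that some $v\in W_{12}$ has $v_j=0$ and $v_1\neq0$. Suppose not, and define $\sigma\colon\FF_N\to\FF_N$ by $\sigma(v_j)=v_1$ for $v\in W_3$. For $v,v',v''\in W_3$, the elements $v-v'$, $v+v'-v''$ and $vv'-v''$ lie in $W_{12}$. Hence $\sigma$ is well defined, additive and multiplicative. As $\sigma(1)=1$, it is a map $y\mapsto y^{p^\nu}$. Then $x^{k_1}=x^{p^\nu k_j}$ for all $x\ne0$, contrary to (ii).

Multiplying the elements found for $j=2,\ldots,t$, we get $v^*=(c,0,\ldots,0)\in W_{12^{t-1}}$ with $c\neq0$. Put $\lambda(v)=\psi_d(\sum_ia_iv_i)$ and
\[\|v\|^2=\EE_{h,h'\in H}|\lambda(hv)-\lambda(h'v)|^2=2\big(1-|\EE_{h\in H}\lambda(hv)|^2\big).\]
The first expression shows that $\|v+v'\|\le\|v\|+\|v'\|$. Each $v\in\pm H$ has $\|v\|^2=2(1-|\beta_d(F)|^2)$, while $\|v^*\|\ge1$ by \eqref{eq:gauss}. Therefore $2\cdot144^{t-1}(1-|\beta_d(F)|^2)\ge1$, which implies the lemma.
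\end{proof}

\subsection{A quantitative support problem}

A rational number that is congruent to a power of $Q$ modulo almost every prime is a power of $Q$; see \cite{CS} for this circle of questions. We need a version that uses only finitely many moduli, whose total size is comparable to the height of the number. Below, $\phi$ is Euler's function, $\Phi_e$ is the $e$th cyclotomic polynomial and $\zeta_e=\exp(2\pi i/e)$.

\begin{prop}\label{prop:support}
Let $C_0=10^5$, let $E\ge2$, and let $Q\ge E^{C_0}$ be a power of $p$. Let $a,b$ be nonzero integers such that $|a/b|\notin p^{\ZZ}$. Let $S$ be a set of odd integers in $(E/2,E]$, and suppose that for each $e\in S$ there is $\nu_e\ge0$ with $a\equiv Q^{\nu_e}b\pmod{Q^e-1}$. Then
\[\sum_{e\in S}\phi(e)\le C_0(1+\log_Q|ab|).\]
\end{prop}

The proof follows the Thue--Siegel pattern. The comparison of $\Psi(X,Y)$ with $\Psi(X^2,Y^2)$ is borrowed from the study of torsion points on curves \cite{BS}. We write $M(\cdot)$ for Mahler measure and $\|\cdot\|_1$ for the sum of the absolute values of the coefficients. Recall that $M$ is multiplicative, that it is at least $1$ on nonzero integer polynomials, and that
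\[M(P)\le\|P\|_1\le2^{\deg_XP+\deg_YP}M(P)\]
for $P\in\ZZ[X,Y]$; see \cite[\S1.6]{BG}.

\begin{proof}
Put $R=\sum_{e\in S}\phi(e)\le E^2$, $\lambda=1+\log_Q|ab|$, $\kappa=a/b$ and $\tau_e=(\zeta_e,\zeta_e^{\nu_e})$. Suppose that $R>C_0\lambda$.

\emph{Step 1: an auxiliary polynomial.} Let $U$ be the number of monomials $X^iY^j$ with $0\le i\le R/50$ and $0\le j<100$. Then $2R\le U\le3R$. Consider the $(2U+1)^U$ combinations of these monomials with coefficients in $\{0,\ldots,2U\}$. The value of such a combination at $\tau_e$ lies in $\ZZ[\zeta_e]$, and all its conjugates have modulus at most $2U^2$. Two distinct algebraic integers differ by at least $1$ in some embedding. Comparing volumes in $\ZZ[\zeta_e]\otimes\RR$, we see that there are at most $(4U^2+1)^{\phi(e)}$ possible values.

Since $(2U+1)^U>(4U^2+1)^R$, two combinations agree at every $\tau_e$. Their difference is a nonzero $P\in\ZZ[X,Y]$ with
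\[P(\tau_e)=0\quad(e\in S),\qquad\deg_XP\le R/50,\qquad\deg_YP<100,\qquad M(P)\le2U^2\le18E^4.\]

\emph{Step 2: an irreducible factor.} Assign each $e\in S$ to one irreducible factor $\Psi\in\ZZ[X,Y]$ of $P$ that vanishes at $\tau_e$. Let $S_\Psi$ be the set assigned to $\Psi$, and let $R_\Psi=\sum_{e\in S_\Psi}\phi(e)$. The $R_\Psi$ sum to $R$, while $20\deg_XP+(R/200)\deg_YP\le0.9R$. So some factor satisfies
\begin{equation}\label{eq:factor}
R_\Psi>20\deg_X\Psi+\frac R{200}\deg_Y\Psi.
\end{equation}
We fix this factor. It has $\deg_Y\Psi\ge1$, since otherwise $R_\Psi\le\deg_X\Psi$. Also $M(\Psi)\le18E^4$.

\emph{Step 3: a rational zero.} Put $\Psi_1=\Psi$ and $\Psi_2=\Psi(X^2,Y^2)$. As $e$ is odd, $\zeta_e^2$ is conjugate to $\zeta_e$. So both polynomials vanish at $\tau_e$ for $e\in S_\Psi$, which means that $\Phi_e(X)$ divides $\Psi_u(X,X^{\nu_e})$ in $\ZZ[X]$ for $u=1,2$. Since $a\equiv Q^{\nu_e}b\pmod{\Phi_e(Q)}$, the integer
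\[Z_u=b^{\deg_Y\Psi_u}\,\Psi_u(Q,\kappa)\]
is divisible by $\Phi_e(Q)$.

If a prime divides both $\Phi_e(Q)$ and $\Phi_{e'}(Q)$, then $e/e'$ is an integral power of that prime \cite[Lem.~3.7]{GK}. As $S\subseteq(E/2,E]$, the numbers $\Phi_e(Q)$, $e\in S$, are pairwise coprime. Each is at least $(Q-1)^{\phi(e)}\ge Q^{\phi(e)/2}$. So if $Z_u\ne0$, then \eqref{eq:factor} gives
\[\log_Q|Z_u|\ge R_\Psi/2>10\deg_X\Psi+250\lambda.\]
On the other hand $\|\Psi_u\|_1\le2^{\deg_X\Psi+100}\cdot18E^4\le Q^{\deg_X\Psi+1}$, and therefore
\[\log_Q|Z_u|\le3\deg_X\Psi+1+200\log_Q|ab|\le3\deg_X\Psi+200\lambda.\]
We conclude that $\Psi_1(Q,\kappa)=\Psi_2(Q,\kappa)=0$.

\emph{Step 4: the resultant.} Let $\mathcal R\in\ZZ[X]$ be the resultant of $\Psi_1$ and $\Psi_2$ with respect to $Y$. By Step 3, $\mathcal R(Q)=0$. Put $j_u=\deg_Y\Psi_u$. Writing the resultant as a product of differences of roots, we have
\[|\mathcal R(x)|\le2^{j_1j_2}M(\Psi_1(x,\cdot))^{j_2}M(\Psi_2(x,\cdot))^{j_1}\]
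for all but finitely many $x$. Integrate the logarithm over $|x|=1$ and use $M(\Psi_2)=M(\Psi)$. This gives
\[M(\mathcal R)\le2^{20000}(18E^4)^{300}<E^{C_0}\le Q.\]
A nonzero integer polynomial with the root $Q$ has Mahler measure at least $Q$. Hence $\mathcal R=0$, and so $\Psi$ divides $\Psi(X^2,Y^2)$.

The zero set of $\Psi$ is thus stable under squaring. Writing $\Psi=\sum c_{ij}X^iY^j$, we get
\[\sum_{i,j}c_{ij}(Q^i\kappa^j)^{2^l}=0\qquad\text{for all }l\ge0.\]
Since $|\kappa|$ is rational and not in $p^\ZZ$, the numbers $|Q^i\kappa^j|$ are distinct. One term therefore dominates the sum as $l\to\infty$. This is a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

Write $F=\sum_{i=1}^ta_iT^{k_i}$ with all $a_i\ne0$, decreasing $t$ if necessary, and let $K=\max|k_i|$. We may assume $\varepsilon<1$. Put $\eta=\varepsilon/8$ and $D=n/(\log n)^\eta$. Implied constants here may depend on $t$ and $\varepsilon$.

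Proposition \ref{prop:support} needs a large base $Q$, so we use degrees with a prime factor of suitable size. Let $\mathcal L$ be the set of primes in $(C_0\log_2n,(\log n)^{1+\eta}]$, where $\log_2$ is the logarithm to base $2$. Let $\mathcal D$ be the set of odd $d\in(D,n]$ with a prime factor in $\mathcal L$. By Mertens' theorem, $s=\sum_{\ell\in\mathcal L}1/\ell$ tends to $\log(1+\eta)$. Bonferroni's inequality gives
\begin{equation}\label{eq:mass}
\sum_{d\in\mathcal D}\frac1d\ge\frac12\Big(s-\frac{s^2}2\Big)\log\frac nD+o(1)\gg\log\log n.
\end{equation}
By Lemma \ref{lem:onefield}, it suffices to show that the $d\in\mathcal D$ violating (i) or (ii) contribute $O(1)$ to this sum. For (i) this follows from \eqref{eq:gcd}, since $D\ge\sqrt{\log K}$.

Suppose (ii) fails for an index $j$ with $k_j=-k_1$. Then $q^d-1$ divides $k_1(p^\nu+1)$. Reducing $\nu$ modulo $\mu d$, and replacing it by $\mu d-\nu$ if necessary, we may assume $p^\nu\le q^{d/2}$. Then $\gcd(k_1,q^d-1)\ge q^{d/2}-1$, so (i) fails too.

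For every other $j\ge2$ we have $|k_1/k_j|\notin p^\ZZ$, because $F$ is reduced. Fix $\ell\in\mathcal L$ and put $Q=q^\ell\ge n^{C_0}$. Suppose $d=\ell e\in\mathcal D$ and $k_1\equiv p^\nu k_j\pmod{q^d-1}$. Write $\nu=\nu'+\mu\ell\nu_e$ with $0\le\nu'<\mu\ell$. Then
\[k_1\equiv Q^{\nu_e}\,p^{\nu'}k_j\pmod{Q^e-1}.\]
Let $D/\ell\le E\le n$. Apply Proposition \ref{prop:support} with $a=k_1$ and $b=p^{\nu'}k_j$ for each of the $O(\ell)$ pairs $(j,\nu')$. The $e\in(E/2,E]$ that arise in this way satisfy $\sum\phi(e)\ll\ell+\log K$. Since $\phi(e)\gg E/\log\log n$, they satisfy
\[\sum_e\frac1{\ell e}\ll\frac{(\ell+\log K)\log\log n}{\ell E^2}.\]
Summing over $E=n/2^i\ge D/\ell$, the total for this $\ell$ is
\[\ll\frac1\ell\cdot\frac{\ell^2(\ell+\log K)\log\log n}{D^2}\ll\frac1\ell\cdot\frac{\log\log n}{(\log n)^{\varepsilon/2}}.\]
The sum of this over $\ell\in\mathcal L$ is $o(1)$. This proves \eqref{eq:sparse}. \qed

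\begin{remark}\label{rem:single}
If the exponents of $F$ lie in $\{k,-k\}$, we have just seen that (i) implies (ii) for large $d$. Lemma \ref{lem:onefield} and \eqref{eq:gcd} then give
\[\sum_{d\le n}\frac{1-|\beta_d(F)|}d\ge144^{-2}\log\frac n{1+\sqrt{\log k}}-O(1),\]
which tends to infinity when $\log k=o(n^2)$.
\end{remark}

\section{Proof of Theorem \ref{thm:weightchar}}\label{sec:weight}

Put $\gamma_d=q^{-d}\sum_{x\in\FF_{q^d}}\psi_d(F(x))$, and write $d_0$ for the largest divisor of $d$ prime to $p$. The main step is the following bound on the number of degrees without cancellation.

\begin{prop}\label{prop:exceptional}
Let $F\in\FF_q[T]$ be reduced, of weight exactly $w\ge2$ and of degree at most $p^L$, where $L$ is a positive integer. There are a constant $c_w>0$ and a set $\mathcal B$ of $O_w(L^{1-1/w})$ positive integers such that
\[|\gamma_d|\le\exp(-c_wL^{1/3})\qquad\text{whenever }d_0\notin\mathcal B.\]
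\end{prop}

Until Section \ref{sec:final} we keep these hypotheses, and we put $r=w-1$ and $\KK=\overline{\FF_q}$.

\subsection{Differencing}

Let $\Delta_hF(x)=F(x+h)-F(x)$. If $e$ has digit sum $w$, write $e=p^{s_1}+\dots+p^{s_w}$, with each power of $p$ repeated according to its digit. Then $x^e$ is a product of $w$ additive functions, so
\[\Delta_{h_1}\cdots\Delta_{h_w}x^e=\sum_{\sigma\in S_w}\prod_{i=1}^wh_i^{p^{s_{\sigma(i)}}}.\]
Monomials of smaller digit sum are annihilated by $w$ differences. Hence
\[\Delta_{h_1}\cdots\Delta_{h_w}F=\sum_{s\in\{0,\ldots,L\}^w}b(s)\prod_{i=1}^wh_i^{p^{s_i}}.\]
Each tuple $s$ arises from at most one exponent $e$. When it does, $b(s)$ is the coefficient of $T^e$ in $F$ times the product of the factorials of the digits of $e$. So $b$ is not identically zero. Since $F$ is reduced, $\min_is_i=0$ whenever $b(s)\neq0$.

It follows that $s\mapsto u=(s_1-s_w,\ldots,s_r-s_w)$ is injective on the support of $b$. Put $c(u)=b(s)^{p^{-s_w}}\in\FF_q$ for these $u$, and $c(u)=0$ for other $u\in\ZZ^r$. Negative powers of $p$ denote the inverse of Frobenius. For $h=(h_1,\ldots,h_r)\in\FF_{q^d}^r$ let
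\[B(h)=\sum_{u\in\ZZ^r}c(u)\prod_{i=1}^rh_i^{p^{u_i}}.\]
Because $\psi_d(y^p)=\psi_d(y)$, the function $x\mapsto\psi_d(\Delta_{h_1}\cdots\Delta_{h_r}F(x))$ is a constant multiple of $\psi_d(xB(h))$. Applying the Cauchy--Schwarz inequality $r$ times, we get
\begin{equation}\label{eq:weyl}
|\gamma_d|^{2^r}\le\PP_{h\in\FF_{q^d}^r}\big(B(h)=0\big).
\end{equation}

Recall that $q=p^\mu$. Choose $\omega\in\{0,\ldots,\mu-1\}^r$ such that $c$ does not vanish identically on $\omega+\mu\ZZ^r$, and define
\[C(Y_1,\ldots,Y_r)=\sum_{u\in\ZZ^r}c(\omega+\mu u)\,Y_1^{u_1}\cdots Y_r^{u_r}.\]
This Laurent polynomial is nonzero, its exponents lie in $[-L,L]^r$, and it does not depend on $d$.

The next lemma combines the footprint bound for zeros of polynomials \cite{GH} with quadratic weights of the kind used by Strassen \cite{Strassen} to degenerate a tensor to a diagonal one.

\begin{lem}\label{lem:footprint}
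Let $\zeta\in\KK^\times$ have order $d_0$, let $a\in\ZZ^r$, and let $J$ be a set of integers in $[0,d_0/r)$. Suppose that $C(\zeta^{a_1+j},\ldots,\zeta^{a_r+j})\ne0$ for all $j\in J$. Then $|\gamma_d|\le\exp(-4^{-r}|J|)$.
\end{lem}
\begin{proof}
Let $\mathcal V$ be the space of functions $\ZZ/\mu d\ZZ\to\KK$, and embed $\FF_{q^d}$ in $\mathcal V$ by $h\mapsto(h^{p^u})_u$. Define a multilinear map $\widetilde B\colon\mathcal V^r\to\KK^{\ZZ/d\ZZ}$ by
\[\widetilde B(z_1,\ldots,z_r)_l=\sum_uc(u)\prod_{i=1}^rz_i(u_i+\mu l).\]
On $\FF_{q^d}^r$ we have $\widetilde B(h)_l=B(h)^{q^l}$. So $\widetilde B$ vanishes on the set $\mathcal Z=\{h:B(h)=0\}$.

For $j\in J$ let $v_{i,j}\in\mathcal V$ take the value $\zeta^{(a_i+j)l}$ at $\omega_i+\mu l$, and the value $0$ off the class $\omega_i$ modulo $\mu$. For $\xi\in\langle\zeta\rangle$ let $\mathbf e_\xi=(\xi^l)_{l\in\ZZ/d\ZZ}$. Directly from the definitions,
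\begin{equation}\label{eq:eigen}
\widetilde B(v_{1,j_1},\ldots,v_{r,j_r})=C(\zeta^{a_1+j_1},\ldots,\zeta^{a_r+j_r})\,\mathbf e_\xi,\qquad\xi=\zeta^{\sum_i(a_i+j_i)}.
\end{equation}
The vectors $\mathbf e_\xi$ are linearly independent, and so are the $v_{i,j}$ for each fixed $i$. Extend the latter to a basis of the $i$th copy of $\mathcal V$. This gives $r\mu d$ coordinates on $\mathcal V^r$. Let $Z_{i,j}$ be the coordinate belonging to $v_{i,j}$.

For $j\in J$, compose $\widetilde B$ with a linear functional that equals $1$ on $\mathbf e_\xi$ for $\xi=\zeta^{\sum_ia_i+rj}$ and equals $0$ on the other $\mathbf e_\xi$. We obtain a multilinear form $P_j$ that vanishes on $\mathcal Z$. By \eqref{eq:eigen}, the monomial $Z_{1,j}\cdots Z_{r,j}$ occurs in $P_j$. Moreover $Z_{1,j_1}\cdots Z_{r,j_r}$ can occur only if $\sum_ij_i\equiv rj\pmod{d_0}$. Both sides lie in $[0,d_0)$, so this forces $\sum_ij_i=rj$.

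Give $Z_{i,j}$ the weight $-j^2$, and give every other coordinate the weight $-2d_0^2$. Order monomials by degree, then by total weight, then lexicographically. By strict convexity of $j\mapsto j^2$, the leading monomial of $P_j$ is $Z_{1,j}\cdots Z_{r,j}$.

On $\FF_{q^d}^r$ each coordinate $Z$ is a linear combination of the functions $h_i^{p^u}$, so $Z^p$ agrees there with a linear form. Thus $Z^p$ is also the leading monomial of a polynomial vanishing on $\mathcal Z$. It follows that the space of functions $\mathcal Z\to\KK$ is spanned by the monomials that have all exponents below $p$ and are divisible by none of the products $Z_{1,j}\cdots Z_{r,j}$. These products involve disjoint sets of variables, so
\[|\mathcal Z|\le p^{r\mu d}\big(1-(1-1/p)^r\big)^{|J|}\le q^{rd}\exp(-2^{-r}|J|).\]
Now apply \eqref{eq:weyl}.
\end{proof}

\subsection{An isolation lemma}

A vector $a\in\ZZ^r$ \emph{isolates} a finite set $\mathcal S\subset\ZZ^r$ if $s\mapsto a\cdot s$ has a unique maximizer on $\mathcal S$. For $\mathcal S\subseteq[-L,L]^r$, the isolation lemma of Klivans and Spielman \cite{KS} gives such vectors of size $O_r(L)$. That would only recover Weil's range. In fixed dimension one can do better by a power, for reasons similar to those behind Andrews' bound on the number of vertices of a lattice polytope \cite{Andrews}.

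\begin{lem}\label{lem:isolation}
Let $r\ge2$ and $L\ge1$. There is an integer $A\asymp_rL^{(r-1)/(r+1)}$ such that every nonempty $\mathcal S\subseteq\ZZ^r\cap[-L,L]^r$ is isolated by $\gg_rA^r$ vectors in $\ZZ^r\cap[0,A]^r$.
\end{lem}
\begin{proof}
Put
\[m=r-1,\qquad\delta=10^{-3}r^{-2}L^{-r/(r+1)},\qquad V=128m^2L\delta,\]
so that $3V\le L^{1/(r+1)}$. For $\theta\in\RR^m$ let $H(\theta)=\max_{s\in\mathcal S}s\cdot(\theta,1)$. This function is convex, and it is $L$-Lipschitz in each coordinate. Call $\theta\in[0,1]^m$ \emph{bad} if the maximum is attained at least twice at some $\theta'$ with $\|\theta'-\theta\|_\infty\le\delta$. We first show that the bad points have measure at most $1/4$.

Let $(v,v_r)\in\ZZ^m\times\ZZ$ be the difference of two maximizers at $\theta'$. Then $v\cdot\theta'+v_r=0$, so $v\neq0$. If $\|v\|_\infty\le V$, then $v\cdot\theta$ lies within $mV\delta$ of an integer. The set of $\theta$ for which this holds for some such $v$ has measure at most
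\[(3V)^m\cdot2mV\delta\le m\delta L^{r/(r+1)}\le1/8.\]

Now suppose that $|v_i|>V$ for some $i$. Let $\tau=2m\delta$, let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis, and put
\[\Gamma(\theta)=\sum_{l=1}^m\big(H(\theta+\tau\epsilon_l)+H(\theta-\tau\epsilon_l)-2H(\theta)\big)\ge0.\]
Subtract from $H$ an affine function supporting it at $\theta$. The result $H_0$ is convex and nonnegative, it vanishes at $\theta$, and it has the same second differences as $H$. So $H_0\le\Gamma(\theta)$ at the points $\theta\pm\tau\epsilon_l$, and hence on their convex hull. This hull contains $\theta'\pm m\delta\epsilon_i$. Using one of the two maximizers at each of these two points, we find
\[Vm\delta<H(\theta'+m\delta\epsilon_i)+H(\theta'-m\delta\epsilon_i)-2H(\theta')\le2\Gamma(\theta).\]
The integral over $[0,1]$ of the second difference with step $\tau$ of an $L$-Lipschitz function telescopes to at most $2L\tau^2$. Hence $\int_{[0,1]^m}\Gamma\le8m^3L\delta^2$. By Markov's inequality, this second case occurs on a set of measure at most $16m^2L\delta/V=1/8$.

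Next let $Y=\lceil(2^{m+2}/\delta)^{1/r}\rceil$ and $A=Y^m$, so that $A\asymp_r\delta^{-m/r}\asymp_rL^{(r-1)/(r+1)}$. By Dirichlet's theorem, for each $\theta\in[0,1]^m$ there is $a\in\ZZ^r$ with
\[1\le a_r\le A,\qquad|a_r\theta_i-a_i|\le1/Y\quad(1\le i\le m).\]
Then $a\in[0,A]^r$. The $\theta$ admitting such a vector with $a_r\le A/2^{m+2}$ have measure at most $(A/2^{m+2})(2/Y)^m=1/4$. So on a set of measure at least $1/2$, the point $\theta$ is not bad and
\[|\theta_i-a_i/a_r|\le2^{m+2}/Y^r\le\delta\qquad(1\le i\le m).\]
For such $\theta$ the vector $a$ isolates $\mathcal S$. One vector $a$ accounts for a set of $\theta$ of measure at most $(2\delta)^m$. Hence there are at least $(2\delta)^{-m}/2\gg_rA^r$ isolating vectors.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exceptional}}

There are $O(y)$ integers $e$ with $\phi(e)\le y$ \cite{Bateman}. Hence every finite set $\mathcal E$ of positive integers satisfies
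\begin{equation}\label{eq:phi}
|\mathcal E|^2\ll\sum_{e\in\mathcal E}\phi(e).
\end{equation}

Suppose first that $r=1$. Then $C$ has at most $2L$ zeros in $\KK^\times$. Let $\mathcal E$ be the set of $e$ prime to $p$ such that $C$ vanishes at more than half of the elements of order $e$. Then $\sum_{e\in\mathcal E}\phi(e)\le4L$. So $\mathcal B=\mathcal E\cup\{e:e\le\sqrt L\}$ has $O(\sqrt L)$ elements. If $d_0\notin\mathcal B$, Lemma \ref{lem:footprint} applies with $a=0$ and $|J|\ge\phi(d_0)/2\gg d_0^{2/3}\ge L^{1/3}$.

Now let $r\ge2$, and apply Lemma \ref{lem:isolation} to the set of exponents of $C$. The lattice points of $[0,A]^r$ are covered by $O_r(A^{r-1})$ lines in the direction $(1,\ldots,1)$. One of these lines contains $\gg_rA$ isolating vectors. Write them as $(a_1+j,\ldots,a_r+j)$ with $j\in J_0\subseteq[0,A]$. For $j\in J_0$ the Laurent polynomial
\[C_j(T)=C(T^{a_1+j},\ldots,T^{a_r+j})\]
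is nonzero, because its top term comes from a single monomial of $C$. Its exponents lie in $[-rAL,rAL]$, so it has at most $2rAL$ zeros in $\KK^\times$.

Let $\mathcal E$ be the set of $e$ prime to $p$ such that every element of order $e$ is a zero of $C_j$ for more than half of the $j\in J_0$. Counting pairs $(j,\zeta)$ with $C_j(\zeta)=0$ gives
\[\sum_{e\in\mathcal E}\phi(e)\le4rAL\ll_rL^{2r/(r+1)}.\]
By \eqref{eq:phi}, the set $\mathcal B=\mathcal E\cup\{e:e\le rA\}$ has $O_r(L^{r/(r+1)})=O_w(L^{1-1/w})$ elements.

If $d_0\notin\mathcal B$, there is $\zeta$ of order $d_0$ for which $J=\{j\in J_0:C_j(\zeta)\neq0\}$ contains at least half of $J_0$. Then $J\subseteq[0,d_0/r)$ and $|J|\gg_rA\gg_rL^{1/3}$. Lemma \ref{lem:footprint} completes the proof. \qed

\subsection{Conclusion of the proof}\label{sec:final}

Let $w,F,K,k,D$ be as in Theorem \ref{thm:weightchar}, and put $L=\lceil\log_pK\rceil$. Implied constants may depend on $w$. We first show that
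\begin{equation}\label{eq:gamma}
\sum_{d>D}\frac{|\gamma_d|}d\ll1.
\end{equation}
If $F$ has weight $1$, then $F=aT$ and every $\gamma_d$ is zero. Otherwise Proposition \ref{prop:exceptional}, applied with the exact weight of $F$, gives a set $\mathcal B$ with $|\mathcal B|\ll D$. The degrees $d=p^id_0$ with $d_0\in\mathcal B$ contribute at most
\[\sum_{i\ge0}p^{-i}\Big(\sum_{D/p^i<e\le D}\frac1e+\frac{|\mathcal B|}D\Big)\ll\sum_{i\ge0}p^{-i}(i+1)\ll1.\]
The other degrees $d\le4L$ contribute $O(\exp(-cL^{1/3})\log4L)=O(1)$, for some $c>0$ depending on $w$. For $d>4L$, Weil's bound \cite[Thm.~5.38]{LN} gives $|\gamma_d|\le Kq^{-d/2}\le q^{-d/4}$. This proves \eqref{eq:gamma}.

It remains to pass from $F$ to $F_k$. Put $N=q^d$. Then
\[\beta_d(F_k)=\frac1{N-1}\sum_{\eta^k=1}\ \sum_{y\in\FF_N^\times}\eta(y)\psi_d(F(y)),\]
where the outer sum is over $\gcd(k,N-1)$ characters $\eta$ of $\FF_N^\times$. The trivial character contributes $\gamma_d+O(1/N)$.

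Let $\eta$ be nontrivial, with $\eta(0)=0$. Since $w+1$ differences annihilate $F$, applying the Cauchy--Schwarz inequality $w+1$ times gives
\[\big|\EE_{y\in\FF_N}\eta(y)\psi_d(F(y))\big|^{2^{w+1}}\le\EE_{h\in\FF_N^{w+1}}\Big|\EE_{y\in\FF_N}\prod_{I\subseteq\{1,\ldots,w+1\}}\eta^{(-1)^{|I|}}\Big(y+\sum_{i\in I}h_i\Big)\Big|.\]
The subset sums of $h$ are distinct except with probability $O(1/N)$. When they are distinct, the inner average is $O(N^{-1/2})$ by Weil's bound \cite[Thm.~5.41]{LN}. So each nontrivial $\eta$ contributes $O(N^{-2\delta})$, where $\delta=2^{-w-3}$. Therefore
\[|\beta_d(F_k)|\le|\gamma_d|+O(q^{-\delta d})\qquad\text{whenever }\gcd(k,q^d-1)\le q^{\delta d}.\]
The remaining $d>D$ are covered by \eqref{eq:gcd}. Together with \eqref{eq:gamma}, this proves \eqref{eq:weight}. \qed

\end{document}
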